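\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate,slashed}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}

\newcommand{\wt}{\widetilde}
\newcommand{\mb}{\mathbf}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dirac}{\slashed{D}}
\newcommand{\Ga}[3]{\Gamma_{#1}{}^{#2}{}_{#3}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\title[Characterization of conformal Patterson--Walker metrics]{A short proof of the characterization of conformal Patterson--Walker metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hammerl, Sagerschnig, \v{S}ilhan, Taghavi-Chabert and \v{Z}\'adn\'ik characterized the split-signature conformal structures that arise from projective structures by the Patterson--Walker construction. We give a short, self-contained proof of their theorem. An algebraic normalization of the pure twistor spinor fixes the conformal scale and forces the spinor to be parallel. The Christoffel symbols are then read off from the Hessians of coordinates on the leaf space, and the fibre coordinates from the conformal Killing field.
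\end{abstract}

\maketitle

\section{Introduction}

A torsion-free affine connection on an $n$-dimensional manifold $M$ splits each tangent space of $T^*M$ into two mutually dual halves. Patterson and Walker \cite{pw} used this duality to define a metric of signature $(n,n)$ on $T^*M$. If one admits only volume-preserving connections and replaces $T^*M$ by the weighted bundle $T^*M(2)$, the conformal class of the metric depends only on the projective class of the connection. This is due to \cite{dt} for $n=2$ and to \cite{hsstz} in general. Throughout, $n\ge2$.

The resulting conformal manifold retains its fibration in the form of a pure spinor, and the linear structure of its fibres in the form of a conformal Killing field. The main theorem of \cite{hsstz} says that these two fields and one curvature condition suffice to recognize it. We write $\wt D$ for the Levi-Civita connection of a metric in the conformal class, $\dirac$ for the Dirac operator, $\wt W$ for the Weyl tensor and a dot for Clifford multiplication.

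\begin{thm}[{\cite[Theorem 1]{hsstz}}]\label{thm}
Let $(\wt M,\mb c)$ be a conformal spin manifold of signature $(n,n)$. Locally, $\mb c$ is the conformal Patterson--Walker metric of an $n$-dimensional projective structure if and only if there are a spinor field $\chi$ and a vector field $k$ such that:
\begin{enumerate}[(a)]
\item $\chi$ is pure, the distribution $V=\ker\chi$ is integrable, and
\begin{align}\label{twistor}
\wt D_X\chi+\frac1{2n}\,X\cdot\dirac\chi=0\qquad\text{for all }X;
\end{align}
\item $k$ is a conformal Killing field tangent to $V$;
\item $\Lie_k\chi=-\frac12(n+1)\chi$;
\item $\wt W_{abcd}\,v^aw^d=0$ for all $v,w\in V$.
\end{enumerate}
\end{thm}

As in \cite{hsstz}, the fields $\chi$ and $k$ are in fact global on $T^*M(2)$, and the converse holds near every point, including the zeros of $k$.

Our proof is organized around the equation
\begin{align}\label{hess-intro}
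\wt D\,\dd x^C=-\Ga ACB\,\dd x^A\otimes\dd x^B
\end{align}
for coordinates $x^A$ on the leaf space of $V$. We choose the metric $g\in\mb c$ for which $\chi$ has constant components in a null frame containing the gradients of the $x^A$. The symmetry of Hessians and (a) then make $\chi$ parallel, which gives \eqref{hess-intro}. Condition (d) says that the coefficients in \eqref{hess-intro} depend on $x$ only. Conditions (b) and (c) say that $g(k,\cdot)=2p_A\dd x^A$ for some functions $p_A$, and that the symmetrized derivative of this form is $g$. By \eqref{hess-intro}, this last equation is the Patterson--Walker formula itself.

The plan of first making $\chi$ parallel and then showing that $k$ is a homothety is taken from \cite{hsstz}, and Lemma \ref{lem-lie} is essentially Lemma 4.4 there. The two substantial steps are done differently. In \cite[Proposition 4.2]{hsstz}, the scale is found by solving an overdetermined system, whose compatibility is checked with the prolonged twistor equation and the pure spinor calculus of \cite{tc}. Here it is given by a formula. In \cite[Proposition 2.2]{hsstz}, the metric is identified by refining the normal form of Bryant and Kath \cite{bryant,kath} for metrics with a parallel pure spinor. Here no normal form is needed, nor do we compute the full curvature tensor. A second approach to the theorem, by Cartan geometry and tractors, is given in \cite{fefferman}. The variant in \cite{modified} relies on \cite[Proposition 4.2]{hsstz} and on a known characterization of Riemann extensions. We use none of these results.

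Several of the underlying ideas have earlier sources. The curvature condition for a Levi-Civita connection to descend to the leaf space goes back to Afifi \cite{afifi}, see also \cite{derdzinski,dm}. Parallelizing scales appear in \cite{dunajski} for $n=2$, in \cite{lischewski}, and for isotropic normal conformal Killing forms in \cite[Lemma 4]{leitner}. Our normalization makes the $n$-form determined by $\chi$ closed, and is a spinorial relative of the last of these. That a Patterson--Walker metric is a symmetrized derivative of the tautological form is known, see \cite[Section 2]{hsstz} and \cite{mr}. We use this identity in the reverse direction, to produce the coordinates.

\section{Patterson--Walker metrics}\label{sec-pw}

Capital indices run from $1$ to $n$, repeated indices are summed, and $\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$.

\begin{defn}
Let $D$ be a torsion-free affine connection on $M$ with Christoffel symbols $\Ga ACB$. In canonical coordinates $(x^A,p_A)$ on $T^*M$, its \emph{Patterson--Walker metric} is
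\begin{align}\label{pw}
g=2\,\dd x^A\odot\dd p_A-2\,\Ga ACB\,p_C\,\dd x^A\odot\dd x^B .
\end{align}
The connection is \emph{special} if it preserves a volume form.
\end{defn}

Consider more generally a metric $g$ of signature $(n,n)$ on $\wt M$ with an integrable, maximally isotropic distribution $V$. Locally there is a submersion $x=(x^1,\dots,x^n)$ onto an open set $M\subset\mathbb R^n$ whose fibres are connected leaves of $V$. We call the $x^A$ \emph{transverse coordinates}. Their gradients $v^A=\grad x^A$ form a frame of $V^\perp=V$. We complete it by vector fields $h_A$ with
\begin{align}\label{frame}
g(v^A,h_B)=\dd x^A(h_B)=\delta^A_B,\qquad g(h_A,h_B)=0 .
\end{align}
The Hessian of $x^A$ is symmetric:
\begin{align}\label{sym}
g(\wt D_Xv^A,Y)=g(\wt D_Yv^A,X).
\end{align}
We say that $g$ is \emph{adapted} to $x$ if
\begin{align}\label{hess}
\wt D\,\dd x^C=-\Ga ACB\,\dd x^A\otimes\dd x^B,\qquad \Ga ACC=0,
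\end{align}
for some functions $\Ga ACB$ on $\wt M$. These are necessarily symmetric in $A$ and $B$.

The metric \eqref{pw} of a special connection is adapted to any coordinates on $M$ in which the preserved volume form is $\dd x^1\wedge\dots\wedge\dd x^n$. Indeed, the Christoffel symbols are then trace-free, $v^C=\partial/\partial p_C$, and $\wt D\,\dd x^C=\frac12\Lie_{v^C}g$ is given by \eqref{hess}.

\begin{prop}\label{prop-pw}
Suppose that $g$ is adapted to $x$.
\begin{enumerate}[(i)]
\item Condition (d) of Theorem \ref{thm} holds if and only if the $\Ga ACB$ are functions of $x$ only.
\item Let $k$ be tangent to $V$ with $\Lie_kg=2g$, and define $p_A$ by $k=2p_Av^A$. Then $(x^A,p_A)$ are local coordinates, and $g$ is given by \eqref{pw}.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $v,w$ be sections of $V$. By \eqref{hess},
\[
\wt D_vv^C=0,\qquad \wt D_{h_A}v^C=-\Ga ACB\,v^B .
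\]
Thus $V$ is parallel, so $g(\wt R(X,Y)v,w)=0$ for all $X,Y$, and $\wt R(v,w)=0$ by pair symmetry. The bracket $[v,h_A]$ annihilates each $x^B$ and therefore lies in $V$. Hence
\begin{align}\label{curv}
\wt R(v,h_A)v^C=\wt D_v\wt D_{h_A}v^C=-v(\Ga ACB)\,v^B .
\end{align}
Since $\wt R(v,w)=0$ and $\Gamma$ is trace-free,
\[
\Ric(v,Y)=g\bigl(\wt R(h_C,v)Y,v^C\bigr)=g\bigl(\wt R(v,h_C)v^C,Y\bigr)=0 .
\]
In particular, the scalar curvature $2\Ric(v^A,h_A)$ vanishes. So $\wt R-\wt W$ is a constant multiple of the Kulkarni--Nomizu product of $g$ and $\Ric$. When $v$ and $w$ are inserted in the first and last slots, each term of this product contains $g(v,w)$, $\Ric(v,\cdot)$ or $\Ric(\cdot,w)$, and so vanishes. Therefore (d) is equivalent to $\wt R(v,\cdot)w=0$ for all $v,w\in V$. By \eqref{curv}, this says that $\Ga ACB$ is constant along the leaves.

(ii) The equation $\Lie_kg=2g$ says that $g$ is the symmetric part of the covariant derivative of $g(k,\cdot)=2p_A\dd x^A$. By \eqref{hess}, this derivative is
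\[
2\,\dd p_A\otimes\dd x^A-2\,\Ga ACB\,p_C\,\dd x^A\otimes\dd x^B,
\]
which gives \eqref{pw}. A vector annihilated by all $\dd x^A$ and $\dd p_A$ is thus orthogonal to everything, hence zero. So these $2n$ differentials are independent.
\end{proof}

\section{Conformal Patterson--Walker metrics}

\subsection{Conformal extensions of projective structures}

Let $\mb p$ be a projective structure on an oriented manifold $M$. Each positive volume form $\varepsilon$ is preserved by exactly one $D\in\mb p$. It also identifies
\[
T^*M(2)=T^*M\otimes(\Lambda^nT^*M)^{-\frac2{n+1}}
\]
with $T^*M$, so that \eqref{pw} becomes a metric $g$ on $T^*M(2)$. Replacing $\varepsilon$ by $\ee^{(n+1)\phi}\varepsilon$ adds $\delta_A^C\partial_B\phi+\delta_B^C\partial_A\phi$ to $\Ga ACB$ and multiplies $p_A$ by $\ee^{2\phi}$. In \eqref{pw} the two resulting terms $\pm4\ee^{2\phi}p_A\,\dd x^A\odot\dd\phi$ cancel, and $g$ becomes $\ee^{2\phi}g$.

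\begin{defn}
The conformal class of $g$ on $T^*M(2)$ is the \emph{conformal Patterson--Walker metric}, or \emph{conformal extension}, of $\mb p$.
\end{defn}

\subsection{Calculus for spinors}

Our convention is $X\cdot Y+Y\cdot X=-2g(X,Y)$. If $(e_a)$ is a frame with $g$-dual frame $(e^a)$, then $\dirac=e^a\cdot\wt D_{e_a}$. We need only the following textbook facts, for which see \cite{baum,bfgk,chevalley}.

\begin{enumerate}[(S1)]
\item The spinors annihilated by a maximally isotropic subspace $V$ form a line. Its non-zero elements are the \emph{pure} spinors with kernel $V$.
\item A skew endomorphism $E$ acts on spinors as $\frac14\,e^a\cdot E(e_a)$. If the $e_a$ and a spinor $s$ have constant components in a local spin frame, then $\wt D_Xs=\frac14\,e^a\cdot(\wt D_Xe_a)\cdot s$.
\item The spinor bundles of $\hat g=\ee^{2\phi}g$ and $g$ are identified by lifting the isometry $X\mapsto\ee^\phi X$. Equation \eqref{twistor} is conformally invariant when $\chi$ is rescaled to $\hat\chi=\ee^{\phi/2}\chi$.
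\end{enumerate}

The Lie derivative in (c) is the natural one on spinors that rescale in this way. As in \cite{hsstz}, it is computed in any scale by
\begin{align}\label{lie}
\Lie_k\chi=\wt D_k\chi-\frac14(\wt D_{[a}k_{b]})\,e^a\cdot e^b\cdot\chi-\frac1{4n}(\Div k)\,\chi .
\end{align}
Thus (a)--(d) may be tested with any metric in $\mb c$.

Return to the frame $(v^A,h_A)$ of section \ref{sec-pw}, whose dual frame is $(h_A,v^A)$. After changing some signs if necessary, the orthonormal frame $(v^A\pm h_A)/\sqrt2$ lifts locally to a spin frame. In that frame each $v^A$ acts by a constant matrix. So there is a pure spinor $\chi_0$ with kernel $V$ and constant components, unique up to a constant factor. We call it a \emph{frame spinor}. Note that
\begin{align}\label{cliff}
v^A\cdot Y\cdot\chi_0=-2g(v^A,Y)\,\chi_0\qquad\text{for all }Y.
\end{align}

\begin{lem}\label{lem-frame}
Put $t(X)=g(\wt D_Xv^A,h_A)$ and $b^{AB}(X)=g(\wt D_Xv^A,v^B)$. Then
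\begin{align}\label{Dchi}
\wt D_X\chi_0=\tfrac12\,t(X)\,\chi_0+\tfrac14\,b^{AB}(X)\,h_A\cdot h_B\cdot\chi_0 .
\end{align}
Moreover, $\chi_0$ is parallel if and only if $g$ is adapted to $x$.
\end{lem}

\begin{proof}
By (S2), $4\wt D_X\chi_0=v^A\cdot(\wt D_Xh_A)\cdot\chi_0+h_A\cdot(\wt D_Xv^A)\cdot\chi_0$. The first term is $2t(X)\chi_0$ by \eqref{cliff} and \eqref{frame}. In the second, $\wt D_Xv^A\equiv b^{AB}(X)h_B$ modulo $V$. This proves \eqref{Dchi}.

If $g$ is adapted, then $b=0$ and $t=0$, so $\chi_0$ is parallel. Conversely, let $\chi_0$ be parallel. Differentiating $v^A\cdot\chi_0=0$ shows that $\wt D_Xv^A\in V$, that is, $b=0$. By \eqref{sym}, the Hessian of $x^A$ then vanishes whenever either argument lies in $V$, so it has the form in \eqref{hess}. Finally, \eqref{Dchi} gives $t=0$, which is the trace condition.
\end{proof}

\begin{lem}\label{lem-lie}
Let $\chi$ be a parallel pure spinor and $k$ a conformal Killing field tangent to $\ker\chi$. Then (c) holds if and only if $\Lie_kg=2g$.
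\end{lem}

\begin{proof}
Differentiating $k\cdot\chi=0$ gives
\[
0=e^a\cdot(\wt D_{e_a}k)\cdot\chi=(\wt D_{[a}k_{b]})\,e^a\cdot e^b\cdot\chi-(\Div k)\,\chi .
\]
Hence $\Lie_k\chi=-\frac{n+1}{4n}(\Div k)\chi$ by \eqref{lie}, and (c) means $\Div k=2n$. It remains to recall that $\Lie_kg=\frac1n(\Div k)\,g$ for a conformal Killing field.
\end{proof}

\section{Characterization of conformal Patterson--Walker metrics}

We begin with the necessity of the conditions.

\begin{prop}\label{prop-nec}
The conformal extension of an oriented projective structure carries global fields $\chi$ and $k$ satisfying (a)--(d).
\end{prop}

\begin{proof}
Fix a volume form $\varepsilon$, with its special connection and its metric \eqref{pw}. Use only coordinates in which $\varepsilon=\dd x^1\wedge\dots\wedge\dd x^n$, and let $h_A$ be the horizontal lift of $\partial/\partial x^A$. The frames $(v^A,h_A)$ then have transition functions in $\mathrm{SL}(n,\mathbb R)$. This group lifts to $\mathrm{Spin}(n,n)$, where it acts in the standard way on the spin module $\Lambda^\bullet\mathbb R^n$ and fixes the pure spinor $1$. We obtain a spin structure and a global frame spinor $\chi$, whose kernel is the vertical distribution.

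The metric is adapted to $x$, so $\chi$ is parallel by Lemma \ref{lem-frame}, and (a) follows. Since \eqref{pw} is linear in $p$, the vertical field $k=2p_A\,\partial/\partial p_A$ satisfies $\Lie_kg=2g$. This gives (b), and (c) follows from Lemma \ref{lem-lie}. Condition (d) follows from Proposition \ref{prop-pw}(i).
\end{proof}

The converse rests on the following choice of scale.

\begin{prop}\label{prop-scale}
Let $\chi$ satisfy (a), and let $x$ be transverse coordinates for $V=\ker\chi$. Locally there is a metric in $\mb c$ for which $\chi$ is a frame spinor. For any such metric, $\chi$ is parallel.
\end{prop}

\begin{proof}
Start with any $g\in\mb c$. By (S1), $\chi=f\chi_0$ for a frame spinor $\chi_0$ and a function $f>0$. For $\hat g=\ee^{2\phi}g$ we may use the frame $(\ee^{-2\phi}v^A,h_A)$, which the isometry in (S3) sends to $(\ee^{-\phi}v^A,\ee^{\phi}h_A)$. This is the image of $(v^A,h_A)$ under $\exp(\phi E)$, where $Ev^A=-v^A$ and $Eh_A=h_A$. By (S2) and \eqref{cliff}, $E$ acts on $\chi_0$ as
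\[
\tfrac14(v^A\cdot h_A-h_A\cdot v^A)\cdot\chi_0=-\tfrac n2\,\chi_0 .
\]
So $\hat\chi_0=\ee^{-n\phi/2}\chi_0$ is a frame spinor for $\hat g$, and $\hat\chi=\ee^{(n+1)\phi/2}f\,\hat\chi_0$. The required metric is therefore
\[
\hat g=f^{-4/(n+1)}g .
\]

Now drop the hats, so that $\chi=\chi_0$, and put $t^B=t(v^B)$. As $V$ is isotropic, $b^{AB}$ is skew in $A,B$. By \eqref{sym}, $b^{AB}(v^C)$ is symmetric in $B,C$. An array with both symmetries is zero. Applying \eqref{sym} once more, we have
\[
b^{AB}(v^C)=0,\qquad b^{AB}(h_A)=t^B .
\]
Insert these in \eqref{Dchi} and use $v^C\cdot h_A\cdot h_B\cdot\chi=2(\delta^C_Bh_A-\delta^C_Ah_B)\cdot\chi$. The result is
\[
\wt D_{v^C}\chi=\tfrac12\,t^C\chi,\qquad v^C\cdot\wt D_{h_C}\chi=-t^Bh_B\cdot\chi ,
\]
and hence
\[
\dirac\chi=h_C\cdot\wt D_{v^C}\chi+v^C\cdot\wt D_{h_C}\chi=-\tfrac12\,t^Bh_B\cdot\chi .
\]
By \eqref{cliff}, the twistor equation in the direction $v^C$ now reads
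\[
\Bigl(\frac12+\frac1{2n}\Bigr)t^C\chi=0 .
\]
Thus $t^C=0$ and $\dirac\chi=0$, so that \eqref{twistor} reduces to $\wt D\chi=0$.
\end{proof}

\begin{prop}\label{prop-suff}
Assume (a)--(d). Every point of $\wt M$ has a neighbourhood that is conformally diffeomorphic to an open subset of the conformal extension of a projective structure on the local leaf space $M$ of $V$. The diffeomorphism takes $V$ to the vertical distribution and $k$ to $2p_A\,\partial/\partial p_A$.
\end{prop}

\begin{proof}
Choose transverse coordinates $x$ and the metric $g$ of Proposition \ref{prop-scale}. By Lemma \ref{lem-frame}, $g$ is adapted to $x$. By (d) and Proposition \ref{prop-pw}(i), the $\Ga ACB$ are functions on $M$. Being symmetric and trace-free, they define a torsion-free connection $D$ that preserves $\varepsilon=\dd x^1\wedge\dots\wedge\dd x^n$.

By (b), (c) and Lemma \ref{lem-lie}, $\Lie_kg=2g$. Proposition \ref{prop-pw}(ii) now provides coordinates $(x^A,p_A)$ in which $g$ is the Patterson--Walker metric of $D$. In these coordinates $v^A=\partial/\partial p_A$ and $k=2p_Av^A$. Identifying $T^*M$ with $T^*M(2)$ by means of $\varepsilon$ completes the proof.
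\end{proof}

Propositions \ref{prop-nec} and \ref{prop-suff} together prove Theorem \ref{thm}.

\section{Further remarks}

\subsection{Uniqueness of the projective structure}

By \eqref{hess}, every geodesic of $g$ satisfies $\ddot x^C+\Ga ACB\dot x^A\dot x^B=0$, and so projects to a geodesic of $D$. Every tangent vector of $M$ has a null lift $\xi^Ah_A$. Hence the unparametrized geodesics of $D$ are locally the projections of the null geodesics not tangent to $V$. These are conformally invariant, so the projective structure in Proposition \ref{prop-suff} depends only on $\mb c$ and $V$.

\subsection{Modified conformal extensions}

The same argument proves \cite[Theorem 2.7]{modified}. That theorem states that (a) and (d) alone locally characterize the conformal classes of the metrics $g_D+x^*\Phi$. Here $g_D$ is the metric \eqref{pw} of a special connection and $\Phi$ is a symmetric $2$-tensor on $M$.

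Indeed, (a) and (d) yield an adapted metric $g$ and a special connection $D$ as above. The fields $v^A$ commute because $\wt D_{v^A}v^B=0$, so there are coordinates $(x^A,p_A)$ with $v^A=\partial/\partial p_A$. Both $g$ and $g_D$ have contraction $\dd x^C$ with $v^C$, and both have Lie derivative $-2\Ga ACB\,\dd x^A\odot\dd x^B$ along $v^C$. Their difference is therefore pulled back from $M$. Conversely, these two identities show that $g_D+x^*\Phi$ is adapted to volume-preserving coordinates. Lemma \ref{lem-frame} and Proposition \ref{prop-pw}(i) then give (a) and (d).

\end{document}
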